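\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Bottom classes and the local Picard groups of $\cA(1)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yu and Bruner which computes the
Picard groups of the categories of bounded-below $Q_0$-local and
$Q_1$-local modules over $E(1)$ and $\cA(1)$.  All four groups come from
one lemma about a single class of lowest degree, and the lemma comes from
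one equation.  No finite type hypothesis is used.  As applications we
recover the list of stably idempotent modules, the local detection of the
global Picard group, and the structure of the tensor powers of $H^*BC_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $B$ is one of the subalgebras $E(1)=E[Q_0,Q_1]$ and
$\cA(1)=\langle Sq^1,Sq^2\rangle$ of the mod $2$ Steenrod algebra.  Modules
are graded and bounded below, but need not have finite type.  For
$k\in\{0,1\}$, a module is \emph{$Q_k$-local} if its Margolis homology with
respect to $Q_{1-k}$ is zero.

The purpose of this note is to classify the invertible local modules by
looking at one class $x$ of lowest degree.  Write $a=Sq^1$ and $b=Sq^2$.  If
$bax$ is a $Q_1$-boundary, then $x$ splits as $u+y$ with
\[
abu=bay.
\]
This equation makes $ay$ and $bu$ into $Q_1$-cycles, in two different
degrees which are too low to contain boundaries.  When the $Q_1$-homology
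has dimension at most one, one of these cycles is zero, so both sides of the
equation are zero.  The relations so obtained are exactly what is needed to
identify the module (Lemma~\ref{bottom}).

Here is what we prove.

Each category of $Q_k$-local modules has a unit $U_k$ for the tensor
product, and hence a stable Picard group $\Pic^{(k)}(B)$.  The main theorem
(Theorem~\ref{main}) lists the $Q_k$-local modules with one dimensional
$Q_k$-homology, shows that these are the invertible ones, and concludes that
\[
\Pic^{(0)}(E(1))\cong\Pic^{(1)}(E(1))\cong\Pic^{(0)}(\cA(1))\cong\Z,
\qquad
\Pic^{(1)}(\cA(1))\cong\Z\oplus\Z/(4).
\]
Its proof is complete at the end of Section~\ref{sec:pic}.  The only results
quoted are the general facts about stable module categories listed in
Section~\ref{sec:recollections}.

The last two sections are applications.  We determine the stably idempotent
modules with Margolis homology of finite type (Theorem~\ref{idempotents}),
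show that an invertible module is determined by its two localizations
(Theorem~\ref{detection}), and describe the tensor powers of $H^*BC_2$
(Theorem~\ref{powers}).

These results are known, and several proofs precede ours.  The global Picard
groups were found by Adams and Priddy \cite{AP}.  Yu \cite{Yu} computed
$\Pic^{(1)}$ by a long calculation.  Bruner \cite{Bruner} shortened it by
restricting to $E(1)$, writing the action of $Sq^2$ with undetermined
coefficients, and solving for these in five lemmas.  He then computed
$\Pic^{(0)}(\cA(1))$ by an induction which uses Yu's theorem.  The
applications above, and the treatment of periodicity and of the units in
Sections~\ref{sec:periodicity} and~\ref{sec:units}, follow his paper.
Recently Debray, Krulewski and Pacheco-Tallaj \cite{DKP}, taking Yu's
theorem as input, have related the $\Z/(4)$ to extraspecial $2$-groups.

The closest earlier work, and the shortest earlier proof of Yu's theorem
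known to us, is that of Powell \cite[Theorem 4.5]{Powell}.  The plan of
mapping a small cyclic module into the given one and then tensoring with the
unit is his, and we keep it.  The work lies in finding the map.  Powell
obtains it from a structure theory for the low degrees of a module
\cite[Proposition 3.1 and Theorem 3.5]{Powell}.  He bounds the distance from
the bottom of the module to its $Q_1$-homology, and for each of the three
possible distances he determines which operations are injective on the
bottom degree, subdividing the last case further.  This yields more than
Yu's theorem needs.  Our contribution is to replace that theory by the
displayed equation.  We need no bound on the distance and no injectivity
statements, and the same few lines also settle the $Q_0$-local case.  In
that case our lemma says that $Sq^1$ kills the bottom degree of a reduced
module.  This was proved by Adamyk \cite{Adamyk}, whose argument also begins
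by writing $bax$ as a $Q_1$-boundary.

\section{Recollections}
\label{sec:recollections}

Elements are homogeneous, maps preserve degree, and $M^n$ is the degree $n$
part of $M$.  Put
\[
a=Sq^1=Q_0,\qquad b=Sq^2,\qquad q=ab+ba=Q_1.
\]
The algebra $E(1)$ is exterior on $a$ and $q$.  The algebra $\cA(1)$ is
defined by $a^2=0$ and $b^2=aba$, and has basis
\[
1,\quad a,\quad b,\quad ab,\quad ba,\quad aba,\quad bab,\quad abab=baba.
\]
The relations give
\begin{equation}
\label{identities}
ab^2=b^2a=0,\qquad qa=aba,\qquad qb=bab.
\end{equation}

A module is \emph{reduced} if it is killed by the top class of $B$, which is
$qa$ for $E(1)$ and $baba$ for $\cA(1)$.  Equivalently, it has no nonzero
free summand.  We write $[M,N]$ for maps modulo those which factor through a
free module, and $\simeq$ for isomorphism in the resulting \emph{stable
category}.  The kernel of a surjection from a free module to $M$ is denoted
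$\Omega M$.

\begin{prop}[{\cite[Chapters 12--14]{Margolis}}]
\label{standard}
Free, projective and injective $B$-modules coincide, and the tensor product
of a free module with any module is free.  Every module is the direct sum of
a free module and a reduced one.  Stably equivalent reduced modules are
isomorphic.
\end{prop}

The stable category is triangulated, with shift $\Omega^{-1}$ and with
triangles coming from short exact sequences.  We have
$[\Omega M,N]=\Ext^1_B(M,N)$ and
$\Omega(M\otimes N)\simeq\Omega M\otimes N$.

The Margolis homology $H(M,Q_k)=\ker Q_k/\operatorname{im}Q_k$ vanishes on
free modules and takes short exact sequences to long exact sequences.  Since
$Q_k$ is primitive, there is a K\"unneth isomorphism
$H(M\otimes N,Q_k)\cong H(M,Q_k)\otimes H(N,Q_k)$.

\begin{theorem}[Adams and Margolis \cite{AM}, {\cite[Theorem 19.6]{Margolis}}]
\label{AM}
A map of bounded-below $B$-modules is a stable equivalence if it induces
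isomorphisms on $Q_0$- and $Q_1$-homology.  In particular, a bounded-below
module for which both homologies vanish is free.
\end{theorem}

\section{Periodicity}
\label{sec:periodicity}

In this section $A=\cA(1)$.  We use Toda's exact sequence \cite{Toda}
\[
0\to\Sigma^{12}\F_2\xrightarrow{\,bab\,}\Sigma^7A/Aa
\xrightarrow{\,ab\,}\Sigma^4A\xrightarrow{\,b\,}\Sigma^2A
\xrightarrow{\,b\,}A/Aa\to\F_2\to0,
\]
where each label is the image of the generator.  To check it, note that
$A/Aa$ has basis $1,b,ab,bab$, that consecutive maps compose to zero, and
that the labelled maps have images with bases
\[
\{bab\},\quad\{ab,bab,abab\},\quad\{b,ab,aba,bab,abab\},\quad\{b,ab,bab\}.
\]
Exactness follows by counting dimensions.

Cut the sequence into short exact sequences
\begin{equation}
\label{pieces}
0\lra C_{j+1}\lra F_j\lra C_j\lra0,\qquad 0\le j\le3,
\end{equation}
with $C_0=\F_2$ and $C_4=\Sigma^{12}\F_2$.  The $F_j$ have no
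$Q_1$-homology, since in $A/Aa$ the operation $q$ sends $1$ to $ab$ and $b$
to $bab$.  Hence $H(C_j,Q_1)\cong\Sigma^{3j}\F_2$.  Each $C_j$ is cyclic on
a generator $g$, with the following presentation.  The last column is the
only nonzero element of degree $3j$, which therefore represents the
$Q_1$-homology.
\begin{equation}
\label{table}
\begin{array}{c|c|l|c}
 & \text{degree of $g$} & \text{relations} & \text{$Q_1$-cycle}\\ \hline
C_0 & 0 & ag=bg=0   & g\\
C_1 & 2 & bg=0      & ag\\
C_2 & 4 & abg=0     & bg\\
C_3 & 7 & ag=babg=0 & bg
\end{array}
\end{equation}

\begin{prop}
\label{periodicity}
If $M$ is a $Q_1$-local $\cA(1)$-module, then
$C_j\otimes M\simeq\Omega^jM$ for $0\le j\le4$.
\end{prop}

\begin{proof}
Tensor \eqref{pieces} with $M$.  The middle term has no Margolis homology,
by the K\"unneth isomorphism, and so is free.
\end{proof}

\section{The units}
\label{sec:units}

Let $P_0=t^{-1}\F_2[t]$, with $|t|=1$ and $Sq^it^n=\binom{n}{i}t^{n+i}$, and
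let $R$ be its quotient by the submodule spanned by $t^0$.  Put
\[
U_0=\Sigma R,\qquad U_1=P_0.
\]
From $at^n=nt^{n+1}$ and $qt^n=nt^{n+3}$ we see that $U_k$ is reduced and
$Q_k$-local, with $H(U_k,Q_k)=\F_2$ in degree zero.  The unique nonzero maps
\[
\epsilon:U_0\lra\F_2,\qquad\eta:\F_2\lra U_1
\]
are isomorphisms on $Q_0$-homology and on $Q_1$-homology, respectively.

\begin{lemma}
\label{compare}
Let $M$ be $Q_k$-local.  Then $U_k\otimes M\simeq M$, by $\epsilon\otimes1$
or $\eta\otimes1$.  If a map $f:N\to M$ or $f:M\to N$ is an isomorphism on
$Q_k$-homology, then $M\simeq U_k\otimes N$.
\end{lemma}

\begin{proof}
The K\"unneth isomorphism shows that Theorem~\ref{AM} applies to the first
map and to $U_k\otimes f$.
\end{proof}

\begin{defn}
The stable classes of $Q_k$-local $B$-modules form a commutative monoid
under $\otimes$, with unit $U_k$.  Its group of invertible elements is
$\Pic^{(k)}(B)$.
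\end{defn}

Over $\cA(1)$, let $T=\Sigma^{-3}\Omega U_1$, with the convention
$T^{\otimes0}=U_1$.  Lemma~\ref{compare} and Proposition~\ref{periodicity}
give
\begin{equation}
\label{Tpowers}
T^{\otimes j}\simeq\Sigma^{-3j}\Omega^jU_1
\simeq U_1\otimes\Sigma^{-3j}C_j,\qquad 0\le j\le4.
\end{equation}

\begin{prop}
\label{order}
The module $T$ is an element of order $4$ in $\Pic^{(1)}(\cA(1))$.
\end{prop}

\begin{proof}
The case $j=4$ of \eqref{Tpowers} is $T^{\otimes4}\simeq U_1$.  If
$T^{\otimes2}\simeq U_1$, then $\eta\otimes1$ would give a map
$\Sigma^{-6}C_2\to U_1$ which is nonzero on $Q_1$-homology.  But
$\Sigma^{-6}C_2$ is generated in degree $-2$, where $U_1$ is zero.
\end{proof}

\section{The bottom class}
\label{sec:bottom}

\begin{lemma}
\label{bottom}
Let $M$ be a reduced $B$-module which is zero below degree $c$ and has
$\dim H(M,Q_1)\le1$.  Suppose that $ax\ne0$ for some $x\in M^c$.  Then there
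is a map $\Sigma^iC_j\to M$ which is nonzero on $Q_1$-homology, for some
$i\in\Z$ and $0\le j\le3$.  For $B=E(1)$ the source is $\Sigma^i\F_2$.
\end{lemma}

\begin{proof}
Since $q$ has degree $3$, there are no nonzero $Q_1$-boundaries below degree
$c+3$.  If $B=E(1)$, then $ax$ is killed by $a$ and by $q$, and we are done.

Let $B=\cA(1)$, and refer to the table \eqref{table}.  As $M$ is reduced,
$ax$ is killed by $a$ and by $bab$.  So $g\mapsto ax$ gives the required
map, with $j=3$, unless $bax=qu$ for some $u\in M^c$.  In that event put
$y=x+u$, so that the equation $bax=qu$ becomes
\begin{equation}
\label{key}
abu=bay.
\end{equation}
Multiplying it by $a$ and by $b$, and using \eqref{identities}, gives
\[
q(ay)=0,\qquad q(bu)=0.
\]
The cycles $ay$ and $bu$ lie in degrees $c+1$ and $c+2$, so one of them is
zero.  Hence both sides of \eqref{key} are zero.  Now take
\[
\begin{array}{lll}
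j=2, & g\mapsto u,  & \text{if } bu\ne0,\\
j=1, & g\mapsto u,  & \text{if } bu=0 \text{ and } au\ne0,\\
j=0, & g\mapsto ay, & \text{if } bu=au=0.
\end{array}
\]
The relations in the table hold, and the cycle in the table goes to $bu$,
$au$ or $ay=ax$, respectively.  This is nonzero and lies below degree $c+3$,
so it is not a boundary.
\end{proof}

\begin{remark}
The lemma does not use Theorem~\ref{AM}, and in fact reproves the freeness
criterion there.  If a nonzero reduced module has no $Q_0$-homology, then
its bottom classes have $ax\ne0$, so its $Q_1$-homology cannot vanish.
\end{remark}

\section{The groups $\Pic^{(k)}$}
\label{sec:pic}

\begin{theorem}[Yu, Bruner]
\label{main}
Let $M$ be a bounded-below $Q_k$-local $B$-module.  Then $M$ is invertible
if and only if $H(M,Q_k)\cong\Sigma^d\F_2$ for some $d$.  In that case the
following hold.
\begin{enumerate}
\item If $k=0$ or $B=E(1)$, then $M\simeq\Sigma^dU_k$.
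\item If $k=1$ and $B=\cA(1)$, then $M\simeq\Sigma^dT^{\otimes j}$ for
exactly one $j\in\{0,1,2,3\}$.
\end{enumerate}
The invariant $d$ is an isomorphism $\Pic^{(k)}(B)\cong\Z$ in case (1), and
$(d,j)$ is an isomorphism $\Pic^{(1)}(\cA(1))\cong\Z\oplus\Z/(4)$ in
case (2).
\end{theorem}

\begin{proof}
An invertible module has one dimensional $Q_k$-homology, by the K\"unneth
isomorphism.  Conversely, suppose that $H(M,Q_k)\cong\Sigma^d\F_2$.  We may
assume that $M$ is reduced.  Let $x$ be a nonzero class in the lowest degree
of $M$, and note that $x$ is not a $Q_0$-boundary.

Let $k=0$.  Since $M$ has no $Q_1$-homology, Lemma~\ref{bottom} forces
$ax=0$.  Thus $x$ represents the generator of $H(M,Q_0)$, and the lowest
degree is $d$.  A linear form on $M^d$ which is nonzero on $x$ defines a
module map $M\to\Sigma^d\F_2$, and this is an isomorphism on $Q_0$-homology.
By Lemma~\ref{compare}, $M\simeq\Sigma^dU_0$.

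Let $k=1$.  Since $M$ has no $Q_0$-homology, $ax\ne0$.  The map supplied by
Lemma~\ref{bottom} is nonzero, hence an isomorphism, on $Q_1$-homology.  Its
source must then be $\Sigma^d\F_2$ for $E(1)$, and $\Sigma^{d-3j}C_j$ for
$\cA(1)$.  By Lemma~\ref{compare} and \eqref{Tpowers},
$M\simeq\Sigma^dU_1$ or $M\simeq\Sigma^dT^{\otimes j}$, respectively.

The modules we have found are invertible, and the integer $d$ is an additive
invariant.  The uniqueness of $j$ and the group structure follow because $T$
has order $4$.
\end{proof}

\section{Idempotents and the global Picard group}
\label{sec:idempotents}

The sequence $0\to\F_2\to P_0\to R\to0$ gives a triangle
$\Omega R\to\F_2\to U_1$.  By Theorem~\ref{main}, $\Omega R\simeq U_0$.  The
first map is nonzero on $Q_0$-homology, so it is $\epsilon$.  Tensoring with
$M$ gives a triangle
\begin{equation}
\label{triangle}
U_0\otimes M\lra M\lra U_1\otimes M.
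\end{equation}
Any triangle $M_0\to M\to M_1$ with $M_k$ a $Q_k$-local module is isomorphic
to this one, since $M_0\simeq U_0\otimes M_0\simeq U_0\otimes M$ compatibly
with the maps to $M$.

If $X$ is $Q_0$-local and $Y$ is $Q_1$-local, then $[X,Y]=0$, because any
composite $X\to Y\simeq U_1\otimes Y$ factors through the free module
$U_1\otimes X$.  So \eqref{triangle} gives
\begin{equation}
\label{colocal}
[X,U_0\otimes M]\cong[X,M]\quad\text{for $Q_0$-local $X$,}
\qquad [U_0,U_0]\cong[U_0,\F_2]=\{0,\epsilon\}.
\end{equation}

\begin{lemma}
\label{glue}
If $U_k\otimes M\simeq U_k$ for $k=0$ and $k=1$, then $M\simeq\F_2$ or
$M\simeq U_0\oplus U_1$.
\end{lemma}

\begin{proof}
By \eqref{triangle}, $M$ is the cone of a map $\Omega U_1\to U_0$.  There is
an exact sequence
\[
[U_0,U_0]\lra[\Omega U_1,U_0]\lra\Ext^1_B(\F_2,U_0).
\]
The last group is zero.  Indeed, in an extension of $\F_2$ by $U_0$, lift
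the generator to $m$.  Then $am=0$, since $U_0$ is zero in degree $1$.  The
bottom class of $U_0$ is sent by $b$ and by $q$ to the generators in degrees
$2$ and $3$.  Adding it to $m$ if necessary, we get $bm=0$ (for $\cA(1)$) or
$qm=0$ (for $E(1)$), which splits the extension.

By \eqref{colocal} there are therefore at most two possibilities for $M$.
Both $\F_2$ and $U_0\oplus U_1$ satisfy the hypothesis.  They are
inequivalent, since the ring $[\F_2,\F_2]=\F_2$ has no nontrivial
idempotent.
\end{proof}

\begin{theorem}
\label{idempotents}
Suppose that $M\otimes M\simeq M$ and that each $H(M,Q_k)$ is finite
dimensional in every degree.  Then $M$ is stably equivalent to $0$, $U_0$,
$U_1$, $U_0\oplus U_1$ or $\F_2$.
\end{theorem}

\begin{proof}
The Poincar\'e series of $H(M,Q_k)$ is an idempotent in the domain
$\Z((s))$, so it is $0$ or $1$.  Accordingly $U_k\otimes M$ is free or, by
Theorem~\ref{main}, invertible.  In the second case it is $U_k$, being
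idempotent.  Now use \eqref{triangle} if either of the two is free, and
Lemma~\ref{glue} otherwise.
\end{proof}

\begin{remark}
The finiteness hypothesis is not stated in \cite[Theorem 10.1]{Bruner}, but
some such hypothesis is necessary.  A countably infinite sum of copies of
$\F_2$ in degree zero is isomorphic to its tensor square and is not on the
list.
\end{remark}

\begin{theorem}
\label{detection}
The homomorphism $M\mapsto(U_0\otimes M,U_1\otimes M)$, from the group of
stably invertible bounded-below $B$-modules to
$\Pic^{(0)}(B)\oplus\Pic^{(1)}(B)$, is injective.
\end{theorem}

\begin{proof}
An invertible module has stable endomorphism ring $\F_2$, so it is not
$U_0\oplus U_1$.  Apply Lemma~\ref{glue}.
\end{proof}

\section{The tensor powers of $H^*BC_2$}
\label{sec:powers}

Let $B=\cA(1)$.  Write $P=t\F_2[t]$ for the reduced cohomology of $BC_2$,
and $P_n$ for the reduced part of $\Sigma^{-n}\Omega^nP_0$.  In this
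notation, which is Bruner's, the module in Theorem~\ref{main}(2) is
$\Sigma^{d-2j}P_j$.

\begin{theorem}
\label{powers}
We have $P^{\otimes n}\simeq P_n$ for $n\ge1$, and
$P_{n+4}\cong\Sigma^8P_n$ for all $n$.  For $0\le j\le3$, the module $P_j$
is the unique nonsplit extension
\[
0\lra\Sigma^{-j}C_j\lra P_j\lra\Sigma^eR\lra0,
\]
where $e=0$ if $j=0$ and $e=4$ otherwise.
\end{theorem}

\begin{proof}
The kernel of $\epsilon$ is $\Sigma P$, so $\Sigma P\simeq\Omega U_1$ by
\eqref{triangle}.  Thus $P\simeq\Sigma^2T$, while
$P_n\simeq\Sigma^{2n}T^{\otimes n}$.  Propositions~\ref{order}
and~\ref{standard} give the first sentence.

For $j=0$ the extension is the definition of $R$.  For $j=1,2,3$, apply
Lemma~\ref{bottom} to $P_j$.  By the uniqueness in Theorem~\ref{main}, the
source of the resulting map is $N=\Sigma^{-j}C_j$.  The socle of $N$ is
spanned by its top class, which maps to $qw$ for $w=u$, $au$, $ax$,
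respectively.  In each case $w$ is nonzero, since $a$ is injective on the
bottom degree.  It is not a $Q_1$-boundary, and it lies below the degree of
$H(P_j,Q_1)$.  So $qw\ne0$, and the map is injective.

From \eqref{table} we read off $H(N,Q_0)\cong\Sigma^4\F_2$.  The cokernel is
therefore reduced and $Q_0$-local, with homology $\Sigma^3\F_2$.  By
Theorem~\ref{main} and Proposition~\ref{standard} it is
$\Sigma^3U_0=\Sigma^4R$.

Finally, let $0\le j\le3$ and $N=\Sigma^{-j}C_j$.  The extension does not
split, because $P_j$ has no $Q_0$-homology.  Theorem~\ref{main} gives
$U_0\otimes N\simeq\Sigma^eU_0$, so by \eqref{colocal}
\[
\Ext^1_B(\Sigma^eR,N)\cong[\Sigma^eU_0,N]\cong[U_0,U_0]\cong\F_2.\qedhere
\]
\end{proof}

\end{document}
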